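# Critical fields and vortex pinning for the magnetic Ginzburg–Landau energy with a periodic pinning term, without dilution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-dimensional magnetic Ginzburg–Landau energy of a superconductor with periodic impurities. Dos Santos computed its critical fields up to $o(1)$ when the impurities are strongly diluted and their size is at least a negative power of $|\ln\varepsilon|$. We remove both restrictions: the impurities may fill a fixed fraction of the sample, and their size may be $\varepsilon^\theta$ for any $\theta\in(0,1)$. We prove that the vorticity is bounded, quantized and pinned. We compute the minimal energy and the successive critical fields up to $o(1)$, and we locate the defects at three scales by means of homogenized renormalized energies. We also treat periods of order $|\ln\varepsilon|^{-1/2}$, for which the mesoscopic energy depends on the lattice of impurities.

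## 1. Introduction

When the magnetic field applied to a type II superconductor passes a threshold, vorticity defects enter the sample. Impurities are added to the material to hold them in place. For a cylindrical sample with periodic impurities, in a field of intensity $h$, one minimizes

$$\mathcal E(u,A)=\frac12\int_\Omega\Big\{|\nabla u-iAu|^2+\frac1{2\varepsilon^2}(a_\varepsilon^2-|u|^2)^2+|\operatorname{curl}A-h|^2\Big\}$$

over $H^1(\Omega,\mathbb C)\times H^1(\Omega,\mathbb R^2)$. Here $\varepsilon\to0$, and:

- $\Omega$ and $\omega$ are smooth bounded simply connected open sets, with $0\in\omega$ and $\overline\omega\subset Y=(-\frac12,\frac12)^2$;
- $\delta=\delta(\varepsilon)$ is the period and $\lambda=\lambda(\varepsilon)\in(0,1]$ is the dilution parameter;
- $\omega_\varepsilon$ is the union of the impurities $\delta(y+\lambda\omega)$, where $y\in\mathbb Z^2$ and $\delta(y+Y)\subset\Omega$;
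- $a_\varepsilon=b$ in $\omega_\varepsilon$ and $a_\varepsilon=1$ elsewhere, with $b\in(0,1)$ fixed.

We write $L=|\ln\varepsilon|$ and $\ell=\lambda\delta$.

The homogeneous problem near the first critical field was solved by Serfaty and by Sandier and Serfaty [Se, SS1, SS2]. The work closest to ours is that of Dos Santos [DS]. He obtains the energy, the critical fields and the location of the defects for $\mathcal E$. For fields of order $L$ his assumptions are

$$\lambda^{1/4}L\to0,\qquad |\ln\ell|=O(\ln L),\qquad \frac{\ln(\delta\sqrt h)}{\ln\ln h}\to-\infty, \tag{1.1}$$

together with a nondegeneracy condition. Under (1.1) the impurities can be ignored at scales larger than $\delta$, and his proof relies on this.

Less is known without dilution. Aftalion, Sandier and Serfaty [ASS] derived a homogenized London problem at the mean-field level. Díaz-Vera and Román [DVR] estimated the first critical field for general pinning terms. The case $\delta\ll\varepsilon$ is studied in [DRS]. Without magnetic field, pinning is proved in [DS2], and the leading-order cost of a vortex in a periodic medium is computed in [ABCDP], where the next order is mentioned as an open problem. To our knowledge, no expansion up to $o(1)$ of the critical fields is known when $\lambda$ is fixed and $\varepsilon\ll\delta\ll1$.

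We replace (1.1) by

$$\delta^2L=O(1)\qquad\text{and}\qquad \frac{\ln(\ell/\varepsilon)}{\ln L}\to\infty. \tag{H1}$$

For example, $\lambda=1$ and $\delta=\varepsilon^\theta$ with $0<\theta<1$ is allowed.

Let $\sigma=a_\varepsilon^{-2}$ and $\mathscr Lf=-\operatorname{div}(\sigma\nabla f)+f$. The *London solution* $\xi_\varepsilon\in H^1_0(\Omega)$ solves $\mathscr L\xi_\varepsilon=-1$. Let $\sigma_\lambda^{\rm per}$ equal $b^{-2}$ on $\mathbb Z^2+\lambda\omega$ and $1$ elsewhere. Let $\Sigma_\lambda$ be its homogenized matrix, with $\Sigma_0=I$. Let $\bar\xi_\lambda\in H_0^1(\Omega)$ solve $-\operatorname{div}(\Sigma_\lambda\nabla\bar\xi_\lambda)+\bar\xi_\lambda=-1$. We set

$$\kappa_\lambda=(\det\Sigma_\lambda)^{-1/2},\qquad |x|_\lambda=|\Sigma_\lambda^{-1/2}x|,$$

$$T=\pi\Big[b^2\ln\frac\ell\varepsilon+|\ln\lambda|+\kappa_\lambda|\ln\delta|\Big],\qquad M=2\pi\|\xi_\varepsilon\|_{L^\infty(\Omega)}.$$

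For a fixed $K>0$ we assume

$$0\le h\le T/M+K\ln L. \tag{H2}$$

A family of *quasi-minimizers* is a family with $\mathcal E(u,A)\le\inf\mathcal E+o(1)$ and $\|\nabla|u|\|_\infty=O(1/\varepsilon)$. Minimizers form such a family [DS, §3]. The further condition $|u|\in W^{2,1}$ of [DS] is not needed.

The first theorem requires no nondegeneracy.

**Theorem 1.** *Assume (H1) and (H2). There is $C$, depending only on $\Omega,\omega,b,K$ and the bound in (H1), with the following property. For any family of quasi-minimizers and small $\varepsilon$, there are points $z_1,\dots,z_d$, with $0\le d\le C$, such that:*

1. *$|u|\ge b/2$ outside the discs $B(z_i,2\sqrt{\varepsilon\ell})$, and $u$ has degree $1$ on the boundary of each;*
2. *the discs $B(z_i,\ell L^{-C})$ are disjoint and contained in $\omega_\varepsilon$, and $\xi_\varepsilon(z_i)\le\min\xi_\varepsilon+CL^{-1}\ln L$;*
3. *$d=0$ if $h\le T/M-C$, and $d\ge1$ if $h\ge T/M+C$.*

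To locate the defects we assume:

**(H3)** Either $\lambda\equiv\lambda_*\in(0,1]$ or $\lambda\to\lambda_*=0$, and the minimum points $P_1,\dots,P_{N_0}$ of $\bar\xi_{\lambda_*}$ are nondegenerate.

For $\lambda_*=0$ this is the condition of [DS]. Let $P_{k,\lambda}$ be the local minimum point of $\bar\xi_\lambda$ near $P_k$, and let $Q_k(x)=x\cdot\nabla^2\bar\xi_{\lambda_*}(P_k)x$. Put

$$W^{\rm meso}_{k,D}(x_1,\dots,x_D)=-\pi\kappa_{\lambda_*}\sum_{i\ne j}\ln|x_i-x_j|_{\lambda_*}+\pi\sum_iQ_k(x_i),\qquad W^{\rm meso}_{k,0}=0.$$

The energies $W^{\rm macro}$ and $W^{\rm micro}$, also independent of $\varepsilon$, are defined in Section 6. With $\gamma$ the constant of [BBH], set

$$H^0=\frac{T+b^2(\gamma+\pi\ln b)+\min_\omega W^{\rm micro}}M,\qquad \Delta_k=2\pi H^0\big[\xi_\varepsilon(P_{k,\lambda})-\min\xi_\varepsilon\big].$$

For $\mathbf D\in\mathbb N^{N_0}$, set $|\mathbf D|=\sum_k D_k$ and

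$$\mathcal W(\mathbf D)=W^{\rm macro}(\mathbf D)+\sum_k\min W^{\rm meso}_{k,D_k},$$

$$e(\mathbf D)=\sum_k\Big[D_k\Delta_k+\frac{\pi\kappa_\lambda}2(D_k^2-D_k)\ln H^0\Big]+\mathcal W(\mathbf D).$$

The energy $\mathcal E^0$ of the vortex-free state is defined in Section 3.

**Theorem 2.** *Assume (H1)–(H3) and $\delta^2L\to0$. Consider a sequence of quasi-minimizers. After extraction, the number $D_k$ of points $z_i$ tending to $P_k$ is constant, $d=|\mathbf D|$, and the following holds.*

**Macroscopic location.** *For every fixed $\mathbf D'\in\mathbb N^{N_0}$,*

$$\inf\mathcal E-\mathcal E^0=|\mathbf D|M(H^0-h)+e(\mathbf D)+o(1)\le|\mathbf D'|M(H^0-h)+e(\mathbf D')+o(1). \tag{1.2}$$

*In particular, if all $\Delta_k\to0$, then $|D_k-D_l|\le1$ for all $k,l$, and $\mathbf D$ minimizes $\mathcal W$ among such vectors of sum $d$.*

**Mesoscopic location.** *The points $\sqrt{H^0}(z_i-P_{k,\lambda})$ with $z_i\to P_k$ converge to a minimizer of $W^{\rm meso}_{k,D_k}$.*

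**Microscopic location.** *Write $z_i\in\delta(\mathbb Z^2+\lambda\hat z_i)$ with $\hat z_i\in\omega$. Then $\hat z_i$ converges to a minimizer of $W^{\rm micro}$. Moreover $B(z_i,\eta\ell)\subset\omega_\varepsilon$ for small $\varepsilon$, with $\eta=\eta(\omega,b)>0$.*

**Optimality.** *If $\mathbf D'$ gives equality in (1.2), every choice of minimizers of the $W^{\rm meso}_{k,D'_k}$ and of $W^{\rm micro}$ is realized by some sequence of quasi-minimizers.*

Let $\bar e(n)=\min_{|\mathbf D|=n}e(\mathbf D)$. For $n\ge1$ define the $n$-th critical field

$$H_n=H^0+\frac1M\ \min_{n\le n'<n+N_0}\ \max_{0\le n''<n}\frac{\bar e(n')-\bar e(n'')}{n'-n''}.$$

**Theorem 3.** *Under the assumptions of Theorem 2, fix $n\ge1$. If $d\ge n$ along a sequence, then $h\ge H_n-o(1)$. If $d<n$ along a sequence, then $h\le H_n+o(1)$. In particular $H_{c_1}=H_1+o(1)$.*

The last theorem covers the case where the period is comparable to the distance between defects.

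**Theorem 4.** *Assume (H1)–(H3) and $\delta\sqrt{H^0}\to\tau\in(0,\infty)$. After extraction, Theorems 2 and 3 hold with $W^{\rm meso}_{k,D}$ replaced by the energy $W^{\rm lat}_{k,D}$ of Section 6.4. The rescaled points are now $z_i/\delta-y_k$, where $y_k\in\mathbb Z^2$ is nearest to $P_{k,\lambda}/\delta$.*

*If $\lambda\to0$, then $W^{\rm lat}_{k,D}$ is defined on $D$-tuples of distinct points of $\mathbb Z^2$, and the microscopic statements are unchanged. If $\lambda$ is fixed, it is defined on $D$-tuples of distinct points of $\mathbb Z^2+\lambda\omega$, and its minimization replaces the microscopic statements as well.*

**Remarks.**

(a) If $\lambda$ is fixed and $\delta L\to0$, Proposition 1 gives $\Delta_k\to0$, and $M$ may be replaced by $2\pi\|\bar\xi_\lambda\|_\infty$. For $\delta=\varepsilon^\theta$, up to an explicit constant and $o(1)$, the first critical field is
$$\frac{(1-\theta)b^2+\theta\kappa_\lambda}{2\|\bar\xi_\lambda\|_\infty}\,|\ln\varepsilon|.$$
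The numerator matches the vortex cost in [ABCDP].

(b) If $\lambda^{1/2}L\to0$, and in particular under (1.1), then $\Delta_k\to0$ and one may replace $(\xi_\varepsilon,\kappa_\lambda,P_{k,\lambda})$ by $(\bar\xi_0,1,P_k)$. This follows from (5.1) and Proposition 1. We recover the description of [DS], with a different normalization of $W^{\rm meso}$.

(c) The diluted formulas fail in general. Take for $\Omega$ the unit disc and for $\omega$ a centered disc, with $\delta=L^{-2}$ and $\lambda=L^{-t}$. Then $\Sigma_\lambda=\beta I$ with $\beta-1\asymp\lambda^2$, and $\|\bar\xi_\lambda\|_\infty=1-1/I_0(\beta^{-1/2})$, where $I_0$ is the modified Bessel function. So the substitution in (b) gives $H_{c_1}$ up to $o(1)$ if and only if $t>1/2$. Condition (1.1) requires $t>4$.

## 2. Notation

We write $\nabla^\perp=(-\partial_2,\partial_1)$ and $\ln^+=\max(\ln,0)$, and $(\cdot,\cdot)$ is the real scalar product in $\mathbb C$. Functions on $\Omega$ are extended by zero. Constants $C,c>0$ do not depend on $\varepsilon,\delta,\lambda$. The bilinear form of $\mathscr L$ is $\mathcal Q(f,g)=\int_\Omega(\sigma\nabla f\cdot\nabla g+fg)$, and $\mathcal Q(f)=\mathcal Q(f,f)$. We abbreviate $\xi=\xi_\varepsilon$, $\bar\xi=\bar\xi_\lambda$, $\Sigma=\Sigma_\lambda$, $\kappa=\kappa_\lambda$, and set

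$$q=\varepsilon/\ell,\qquad r=\sqrt{\varepsilon\ell}=\ell q^{1/2},\qquad \phi=-\xi/\|\xi\|_\infty\in[0,1].$$

The symbol $\mathcal N$ denotes any quantity that is $O(q^c)$ for some $c>0$. By (H1), $L^C\mathcal N=\mathcal N=o(1)$ for each $C$.

An exponent $p\in(2,5/2]$ is fixed in Section 3. Its conjugate is $p'$, and $s=1-2/p$. Put

$$[X]_\rho=\rho^s\Big(\sum_Q\|X\|^2_{L^p(Q)}\Big)^{1/2},$$

where $Q$ runs over the squares of the grid $\rho\mathbb Z^2$. For $\rho'\le\rho$ and any measurable set $V$, Hölder's inequality gives

$$\|X\|_2+\rho^s\|X\|_p+[X]_{\rho'}\le C[X]_\rho,\qquad \|X\|_{L^2(V)}\le(|V|/\rho^2)^{s/2}[X]_\rho. \tag{2.1}$$

## 3. Classical facts and the reduction theorem

**Gauge and decoupling.** By gauge invariance we use the Coulomb gauge, in which $\|A\|_{H^1}\le C\|\operatorname{curl}A\|_2$. Let $U$ be the positive minimizer of
$$E_\varepsilon(u)=\frac12\int_\Omega\Big\{|\nabla u|^2+\frac1{2\varepsilon^2}(a_\varepsilon^2-|u|^2)^2\Big\},$$
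and let $\alpha=U^2$. By [DS, §3 and §5.1],

$$b\le U\le1,\qquad|\nabla U|\le C/\varepsilon,\qquad|U-a_\varepsilon|\le Ce^{-c\operatorname{dist}(\cdot,\partial\omega_\varepsilon)/\varepsilon}. \tag{3.1}$$

The decoupling of Lassoued and Mironescu [LM] reads $\mathcal E(Uv,A)=E_\varepsilon(U)+\mathcal F(v,A)$, where

$$\mathcal F(v,A)=\frac12\int_\Omega\Big\{\alpha|\nabla v-iAv|^2+\frac{\alpha^2}{2\varepsilon^2}(1-|v|^2)^2+|\operatorname{curl}A-h|^2\Big\}.$$

Truncating $|v|$ at $1$ does not increase $\mathcal F$ and does not affect our conclusions, so we assume $|v|\le1$. We set $J=\frac12\mathcal Q(\xi)$ and $\mathcal E^0=E_\varepsilon(U)+h^2J$.

**Elliptic estimates.** By Meyers' theorem [Me] and its standard local forms, there is $p\in(2,5/2]$ such that the following holds, uniformly over measurable coefficients $1\le\sigma\le b^{-2}$.

- **(E1)** For $t\in[p',p]$, the operator $\mathscr L:W_0^{1,t}(\Omega)\to W^{-1,t}(\Omega)$ has a bounded inverse. On $\mathbb R^2$ and on the torus, $-\operatorname{div}(\sigma\nabla f)=\operatorname{div}E$ has a solution with $\|\nabla f\|_t\le C\|E\|_t$, unique up to constants.
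- **(E2)** If $f\in H_0^1$ and $\mathscr Lf=\operatorname{div}E$, then $[\nabla f]_\rho\le C(\|f\|_{H^1}+[E]_\rho)$ for $\rho\le1$. This is the reverse Hölder inequality summed over the grid.
- **(E3)** Let $f\in W^{1,p'}(B(0,2))$ solve $-\operatorname{div}(\sigma\nabla f)+tf=\operatorname{div}E+g$, with $0\le t\le1$. Then the $W^{1,p}$ and $C^{0,s}$ norms of $f$ in $B(0,1)$ are at most $C(\|f\|_1+\|E\|_p+\|g\|_2)$.

In particular $\|\xi\|_{W^{1,p}}\le C$. Also $-1<\xi<0$ and $\int|\xi|=\mathcal Q(\xi)\ge c$. Hence $M\ge c$ and $h=O(L)$, and there is a fixed compact set $\Omega'\subset\Omega$ outside which $\phi\le1/2$. Note that $\pi b^2L\le T\le\pi L$.

**The core energy.** Let $I_t(w)=\frac12\int_{B(0,1)}\{|\nabla w|^2+\frac1{2t^2}(1-|w|^2)^2\}$, with $t\to0$.

- **(C1)** [BBH, Lemma IX.1] The minimum of $I_t$ with boundary value $x/|x|$ is $\pi|\ln t|+\gamma+o(1)$. Minimizers satisfy $|w|\le1$ and $|\nabla w|\le C/t$.
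- **(C2)** [AP, Theorem 5.3] Suppose $\operatorname{curl}(iw_t,\nabla w_t)\to2\pi\delta_0$ in the norm dual to compactly supported Lipschitz functions on $B(0,1)$. Then $I_t(w_t)\ge\pi|\ln t|+\gamma-o(1)$.

**The reduced energy.** Let $G(\cdot,y)\in W_0^{1,p'}$ solve $\mathscr LG(\cdot,y)=2\pi\delta_y$. It is nonnegative, and bounded in $L^2$ by (E1). For $y\in\omega_\varepsilon$ put $R(y)=\lim_{x\to y}[G(x,y)+b^2\ln|x-y|]$. For distinct points $\mathbf z=(z_1,\dots,z_d)$ of $\omega_\varepsilon\cap\Omega'$ set

$$\mathcal H(\mathbf z)=\sum_i\Big[b^2\Big(\pi\ln\frac b\varepsilon+\gamma\Big)+\pi R(z_i)+2\pi h\xi(z_i)\Big]+\pi\sum_{i\ne j}G(z_i,z_j),\qquad\mathcal H(\emptyset)=0.$$

**Theorem 5.** *Assume (H1) and (H2).*

1. *For bounded $d$ and any such $\mathbf z$, we have $\inf\mathcal F\le h^2J+\mathcal H(\mathbf z)+o(1)$.*
2. *For a family of quasi-minimizers there is such a $\mathbf z$, with $d\le C$, which satisfies Theorem 1(1) and $\inf\mathcal F=h^2J+\mathcal H(\mathbf z)+o(1)$.*

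## 4. Plan of the article

The method of [DS] removes the weight $\alpha$ from the magnetic terms, which requires strong dilution. We keep the weight and obtain the lower bounds outside the cores by convex duality. The heterogeneous medium then enters only through the linear operator $\mathscr L$.

Sections 5 and 6 contain the linear analysis and the splitting of the energy. Section 7 proves Theorem 5(1), and Section 8 sets up the duality. The main step is the bound on the vorticity in Section 9.1. A vortex costs a different multiple of the logarithm in each of the ranges $(\varepsilon,\ell)$, $(\ell,\delta)$ and $(\delta,1)$. We build one test function for each range and lose only $O(\ln L)$ per vortex. Section 9.2 proves Theorem 5(2), and Section 10 deduces Theorems 1–4.

## 5. Preliminaries

### 5.1. The London solution

We use the classical correctors and flux correctors, see [Sh]. Let $\chi_j,\psi_j$ be the periodic functions of mean zero with
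$$\sigma^{\rm per}_\lambda(e_j+\nabla\chi_j)=\Sigma e_j+\nabla^\perp\psi_j.$$
By (E1), and because $\Sigma$ lies between the harmonic and arithmetic means of $\sigma_\lambda^{\rm per}$,

$$\|\chi_j\|_{W^{1,p}(Y)}+\|\psi_j\|_{W^{1,p}(Y)}\le C\lambda^{2/p},\qquad c\lambda^2I\le\Sigma-I\le C\lambda^2I,\qquad \Sigma\le b^{-2}I. \tag{5.1}$$

Let $\zeta$ be a cutoff on whose support $\sigma=\sigma_\lambda^{\rm per}(\cdot/\delta)$. Set $g^\sharp=g+\delta\chi_j(\cdot/\delta)\zeta\partial_jg$, with summation over $j$. A direct computation gives

$$\begin{aligned}&\operatorname{div}(\sigma\nabla g^\sharp)=\operatorname{div}(\Sigma\nabla g+E_g),\\&E_g=(1-\zeta)(\sigma I-\Sigma)\nabla g+\delta\sigma\chi_j(\cdot/\delta)\nabla(\zeta\partial_jg)-\delta\psi_j(\cdot/\delta)\nabla^\perp(\zeta\partial_jg).\end{aligned} \tag{5.2}$$

**Proposition 1.**

1. *Let $f,\bar f\in H_0^1$ solve $\mathscr Lf=g$ and $-\operatorname{div}(\Sigma\nabla\bar f)+\bar f=g$. Then $\|f-\bar f\|_\infty\le C\delta^{1/p}\|g\|_4$.*
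2. *We have $|\xi-\bar\xi|\le C\delta$ on compact subsets of $\Omega$, and $\|\xi-\bar\xi_0\|_\infty\le C\lambda^{1/2}$.*
3. *Let $x_0\in\Omega'$ be a critical point of $\bar\xi$ or a minimum point of $\xi$. Then $|\nabla\bar\xi(x_0)|\le C\delta$, and for $|x-x_0|\le c$,*
$$|(\xi-\bar\xi)(x)-(\xi-\bar\xi)(x_0)|\le C\delta(|x-x_0|+\delta). \tag{5.3}$$

*Proof.* (1) Let $\Omega_\delta$ be the set of points of $\Omega$ within $3\delta$ of $\partial\Omega$. Take $\zeta=0$ within $2\delta$ of $\partial\Omega$ and $\zeta=1$ in $\Omega\setminus\Omega_\delta$, with $|\nabla\zeta|\le C/\delta$. Then

$$\mathscr L(f-\bar f^\sharp)=\operatorname{div}E_{\bar f}-(\bar f^\sharp-\bar f),\qquad|E_{\bar f}|\le C(\delta|\nabla^2\bar f|+1_{\Omega_\delta}|\nabla\bar f|). \tag{5.4}$$

Since $\|\bar f\|_{W^{2,4}}\le C\|g\|_4$, (E1) gives $\|f-\bar f^\sharp\|_{W^{1,t}}\le C\delta^{1/t}\|g\|_4$ for $t=2,p$. The case $t=p$ proves (1). The case $t=2$ gives $\|\nabla f\|_{L^2(\Omega_\delta)}\le C\delta^{1/2}\|g\|_4$.

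(2) Let $Z=\xi-\bar\xi^\sharp$. With $f$ as above,
$$\int Zg=-\int E_{\bar\xi}\cdot\nabla f-\int(\bar\xi^\sharp-\bar\xi)f=O(\delta)\|g\|_4.$$
So $\|Z\|_{4/3}\le C\delta$. By (5.4) and (E3), $Z$ is $O(\delta)$ in $L^\infty_{\rm loc}\cap H^1_{\rm loc}$, which gives the first bound. For the second, apply (E1) to $\mathscr L(\xi-\bar\xi_0)=\operatorname{div}((\sigma-1)\nabla\bar\xi_0)$.

(3) As in [MS], we use the difference quotients $\partial_j^\delta f=(f(\cdot+\delta e_j)-f)/\delta$, which commute with $\mathscr L$ away from $\partial\Omega$. There, the data in the equation for $Z$ are sums of terms of the form $\delta\times$(bounded $\delta$-periodic function)$\times$(derivative of $\bar\xi$). Their difference quotients are $O(\delta)$. Also $\partial_j^\delta Z=O(\delta)$ in $L^2_{\rm loc}$, by (2). Thus (E3) gives

$$|\partial_j^\delta(\xi-\bar\xi)|\le C\delta\quad\text{on compact subsets of }\Omega. \tag{5.5}$$

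At a minimum point of $\xi$ we have $\partial_j^\delta\xi(x_0)\ge0\ge\partial_j^\delta\xi(x_0-\delta e_j)$, so $|\nabla\bar\xi(x_0)|\le C\delta$.

Let $V(x)=\delta^{-2}\xi(x_0+\delta x)$ and fix $t>1$. By (5.5), $|V(x+e_j)-V(x)|\le C(1+|x|)$ for $|x|\le c/\delta$. Hence
$$\operatorname{osc}_{B(0,2t)}V\le\operatorname{osc}_{B(0,1)}V+Ct^2.$$
Since $\operatorname{div}(\sigma\nabla\xi)=1+\xi$ is bounded, (E3) at scale $t$ gives
$$\operatorname{osc}_{B(0,1)}V\le C_1t^{-s}\big(\operatorname{osc}_{B(0,2t)}V+t^2\big).$$
Choose $t$ with $C_1t^{-s}\le1/2$. Then $\operatorname{osc}_{B(0,1)}V\le C$, which is (5.3) in $B(x_0,\delta)$. Any other $x$ is reached from this disc in $O(|x-x_0|/\delta)$ lattice steps, and (5.5) concludes. ∎

**Lemma 2.** *There is a Lipschitz function $\Psi$ with compact support in $\Omega$ such that*
$$0\le\Psi\le1,\qquad|\nabla\Psi|\le L,\qquad\mathcal Q(\Psi)\le C/\ln L,\qquad1-\Psi\le L^{1/2}(1-\phi).$$

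*Proof.* We claim that there is $n_0\ge2$ such that $\{\bar\xi\le\min\bar\xi+t\}$ is covered by $C$ discs of radius $Ct^{1/n_0}$, uniformly for $I\le\Sigma\le b^{-2}I$ and $0<t<1$. By compactness we may take $t$ small and $\Sigma$ close to a fixed $\Sigma^\circ$.

After a linear change of variables, the solution for $\Sigma^\circ$ is the usual London solution of another domain. So it is analytic and has finitely many minimum points [Se, Lemma 4.4]. Since $\operatorname{div}(\Sigma\nabla\bar\xi)=1+\bar\xi>0$, near each of them there are coordinates in which $\partial_{22}\bar\xi\ge c$. Minimizing in $x_2$ gives, locally,
$$\bar\xi(x)\ge g_\Sigma(x_1)+c|x_2-k_\Sigma(x_1)|^2,\qquad g_\Sigma\ge\min\bar\xi,$$
where $g_\Sigma,k_\Sigma$ depend continuously on $\Sigma$ in $C^\infty$. The function $g_{\Sigma^\circ}$ is analytic and nonconstant. Hence $|g_\Sigma^{(n)}|\ge c$ locally, for some $n$. So $\{g_\Sigma\le\min\bar\xi+t\}$ consists of boundedly many intervals of length $O(t^{1/n})$. The claim follows.

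By Proposition 1(2) and $\delta\le CL^{-1/2}$, the set $\{\phi\ge1-L^{-1/2}\}$ is covered by $C$ discs $B(x_i,\rho)$, with $x_i\in\Omega'$ and $\rho=CL^{-1/(2n_0)}$. Take
$$\Psi=\max_i\min\Big\{1,\frac{\ln^+(c/|\cdot-x_i|)}{\ln(c/\rho)}\Big\}.\qquad∎$$

### 5.2. Energetic decomposition

By (3.1), the mean of $|\alpha-a_\varepsilon^2|$ on a square of side $r$ is at most $C\varepsilon/r=Cq^{1/2}$. Hölder's inequality on each square gives

$$\int_\Omega|\alpha-a_\varepsilon^2||X|^2\le Cq^{s/2}[X]_r^2. \tag{5.6}$$

The following splitting is a variant of those in [SS2, DVR]. Let $A^1$ be the Coulomb potential with $\operatorname{curl}A^1=1+\xi$. The field $\sigma\nabla^\perp\xi$ has the same curl, so $A^1-\nabla\varphi=\sigma\nabla^\perp\xi$ for some $\varphi\in W^{1,p}$. Write
$$(v,A)=(we^{ih\varphi},A'+hA^1).$$
This is a bijection of the configurations of modulus at most $1$, and it preserves moduli and degrees.

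Let $F(V)$ be the energy $\mathcal F(w,A')$ with zero applied field, integrated over $V\cap\Omega$. Let $\operatorname{Pot}(V)$ be its part $\int_{V\cap\Omega}\alpha^2(1-|w|^2)^2/(4\varepsilon^2)$. Put $j=(iw,\nabla w-iA'w)$ and $\mu=\operatorname{curl}(j+A')$, so that

$$\langle\mu,f\rangle=\int_\Omega(-j\cdot\nabla^\perp f+f\operatorname{curl}A'),\qquad f\in H_0^1.$$

**Proposition 3.** *If one of $\mathcal F(v,A)$ and $F(\Omega)$ is $O(L^2)$, then so is the other, and*
$$\mathcal F(v,A)=h^2J+F(\Omega)+h\langle\mu,\xi\rangle+\mathcal N.$$
*In particular $\inf\mathcal F\le h^2J+o(1)$.*

*Proof.* We have
$$|\nabla v-iAv|=|\nabla w-iA'w-ih\sigma\nabla^\perp\xi\,w|,\qquad\operatorname{curl}A-h=\operatorname{curl}A'+h\xi.$$
This gives the first assertion. On expanding the squares, the remainder in the formula is
$$h\int(1-\alpha\sigma)\,j\cdot\nabla^\perp\xi+\frac{h^2}2\int(\alpha\sigma|w|^2-1)\sigma|\nabla\xi|^2.$$
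It is $\mathcal N$, by (5.6) and the bounds $[\nabla\xi]_r\le C\|\nabla\xi\|_p\le C$ and $\|1-|w|^2\|_{1/s}\le C(\varepsilon L)^{2s}$. For the last assertion take $(w,A')=(1,0)$. ∎

## 6. Renormalized energies

### 6.1. Fundamental solutions

Estimates such as (6.1) go back to [AL]. We give a short proof, since we need discontinuous coefficients and uniformity in $\lambda$.

**Lemma 4.** *For each $y$ there is a unique $\Gamma_\lambda(\cdot,y)\in W^{1,p'}_{\rm loc}(\mathbb R^2)$ with $-\operatorname{div}(\sigma_\lambda^{\rm per}\nabla\Gamma_\lambda(\cdot,y))=2\pi\delta_y$ and*

$$\big|\Gamma_\lambda(x,y)+\kappa\ln|x-y|_\lambda\big|\le C|x-y|^{-s}\quad\text{for }|x-y|\ge1. \tag{6.1}$$

*The function $\Gamma_\lambda$ is continuous off the diagonal, and $\Gamma_\lambda(x,y)\ge-\kappa\ln(1+|x-y|)-C$. The $L^{2/s}(\mathbb R^2)$ norm of $\Gamma_\lambda(\cdot,y)+\kappa\ln|\cdot-y|_\lambda$ is bounded, and it tends to $0$ as $\lambda\to0$, uniformly in $y$.*

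*Proof.* Apply (5.2) with $\delta=1$ to $g=-\kappa\ln|\cdot-y|_\lambda$, which solves $-\operatorname{div}(\Sigma\nabla g)=2\pi\delta_y$. Take $\zeta=\zeta_0(\cdot-y)$, where $\zeta_0$ vanishes near $0$ and equals $1$ outside $B(0,1/2)$. Then $|E_g|\le C\min(|x-y|^{-1},|x-y|^{-2})$. So $E_g$ is bounded in $L^{p'}$ and continuous in $y$ in that norm. By (5.1) it tends to $0$ in $L^{p'}$ as $\lambda\to0$.

By (E1) and Sobolev's inequality, $-\operatorname{div}(\sigma_\lambda^{\rm per}\nabla Z)=\operatorname{div}E_g$ has a solution with $\|Z\|_{2/s}\le C\|E_g\|_{p'}$. Set $\Gamma_\lambda(\cdot,y)=g^\sharp+Z$. Then (E3) on $B(x,|x-y|/2)$ gives (6.1), and (E3) also gives the continuity. Uniqueness and the lower bound follow from the maximum principle. ∎

By uniqueness, $\Gamma_\lambda$ is invariant under simultaneous integer translations of $x$ and $y$.

Now let $\sigma^\omega=b^{-2}$ in $\omega$ and $\sigma^\omega=1$ elsewhere. The same argument, with $E=(1-\sigma^\omega)\nabla\ln|\cdot-y|$, gives a fundamental solution $\Gamma^\omega$ for this single impurity. It is continuous off the diagonal, and $\|\Gamma^\omega(\cdot,y)+\ln|\cdot-y|\|_{2/s}\le C$ for all $y$.

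**Lemma 5.** *Let $k_b=(1-b^2)/(1+b^2)$. For $|x-y|\le2$,*

$$\Gamma^\omega(x,y)\ge-b^2\ln|x-y|-b^2k_b\ln\big(|x-y|+\operatorname{dist}(y,\omega^c)\big)-C, \tag{6.2}$$

*with equality up to $O(1)$ if $y\in\omega$. Moreover there is $c_0\in(0,1)$ such that, for $y\in\overline Y$ and $\operatorname{dist}(x,Y)\le c_0$,*

$$\Gamma_\lambda(x,y)=\Gamma^\omega(x/\lambda,y/\lambda)+|\ln\lambda|+O(1). \tag{6.3}$$

*The error in (6.3) tends to $0$ uniformly as $\lambda\to0$.*

*Proof.* If $\operatorname{dist}(y,\omega)\ge4$, then $\Gamma^\omega(\cdot,y)+\ln|\cdot-y|$ is harmonic and bounded in $L^2$ on $B(y,4)$, and (6.2) follows.

Otherwise let $y'\in\partial\omega$ be nearest to $y$, and let $\Pi$ be the half-plane tangent to $\omega$ at $y'$ on the inner side. Let $\sigma^\Pi$ equal $b^{-2}$ in $\Pi$ and $1$ elsewhere. Its fundamental solution is given by reflection:
$$\Gamma^\Pi(x)=\begin{cases}-b^2\big(\ln|x-y|+k_b\ln|\tilde x-y|\big),&y\in\omega,\\-\ln|x-y|+k_b\ln|\tilde x-y|,&y\notin\omega.\end{cases}$$
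Here $\tilde x$ is whichever of $x$ and its mirror image lies on the side of $\partial\Pi$ opposite to $y$. We have $|\tilde x-y|\asymp|x-y|+|y-y'|$ and $1-k_b=b^2(1+k_b)$. So $\Gamma^\Pi$ satisfies the claimed estimates.

The difference $Z=\Gamma^\omega(\cdot,y)-\Gamma^\Pi$ is bounded in $L^2(B(y,4))$. It solves $-\operatorname{div}(\sigma^\omega\nabla Z)=\operatorname{div}E$ with $E=(\sigma^\omega-\sigma^\Pi)\nabla\Gamma^\Pi$. The set $\omega\triangle\Pi$ does not meet $B(y,|y-y'|)$, so $|E|\le C1_{\omega\triangle\Pi}/|x-y'|$. Also $|(\omega\triangle\Pi)\cap B(y',t)|\le Ct^3$. As $p<3$, the field $E$ is bounded in $L^p(B(y,4))$, and (E3) bounds $Z$ in $B(y,2)$.

For (6.3), note that a fixed neighborhood of $\overline Y$ meets no impurity other than $\lambda\omega$. There the difference of the two fundamental solutions solves the homogeneous equation. By the $L^{2/s}$ estimates above, it is bounded in $L^2$ there and tends to $0$ as $\lambda\to0$. Apply (E3). ∎

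### 6.2. Macroscopic renormalized energy

Let $G_*$ be the Dirichlet Green function of $-\operatorname{div}(\Sigma_{\lambda_*}\nabla\cdot)+1$ in $\Omega$, with source $2\pi\delta_y$. Let $S_*(x,y)=G_*(x,y)+\kappa_{\lambda_*}\ln|x-y|_{\lambda_*}$ be its regular part. Define

$$W^{\rm macro}(\mathbf D)=\pi\sum_kD_k^2S_*(P_k,P_k)+\pi\sum_{k\ne l}D_kD_lG_*(P_k,P_l).$$

**Lemma 6.** *Write*
$$G(x,y)=\Gamma_\lambda(x/\delta,y/\delta)+\kappa|\ln\delta|+S_\varepsilon(x,y). \tag{6.4}$$
*Then $S_\varepsilon$ is bounded on compact subsets of $\Omega\times\Omega$. If $\lambda\to\lambda_*$, it converges locally uniformly to $S_*$.*

*Proof.* By Lemma 4 and scaling, the first two terms on the right of (6.4) add up to $-\kappa\ln|x-y|_\lambda$, up to an error $O(\delta^s)$ in $L^{2/s}(dx)$. Hence $S_\varepsilon(\cdot,y)$ is bounded in $L^2(\Omega)$. Away from $\partial\Omega$ it solves $\operatorname{div}(\sigma\nabla S_\varepsilon)=G$. By (E3) it is locally bounded in $C^{0,s}$.

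With the notation of Proposition 1(1), $\int G(x,y)g(x)\,dx=2\pi f(y)=2\pi\bar f(y)+o(1)$. So $G(\cdot,y_\varepsilon)\rightharpoonup G_*(\cdot,y)$ whenever $y_\varepsilon\to y$. This identifies the limit. ∎

### 6.3. Microscopic renormalized energy

For $y\in\omega$ set

$$W_\lambda(y)=\pi\lim_{x\to y}\big[\Gamma_\lambda(\lambda x,\lambda y)-|\ln\lambda|+b^2\ln|x-y|\big],\qquad W_0(y)=\pi\lim_{x\to y}\big[\Gamma^\omega(x,y)+b^2\ln|x-y|\big].$$

We define $W^{\rm micro}=W_{\lambda_*}$. The function $W_0$ is the energy of [DS, DS3], written with the conjugate potential.

The brackets are harmonic in $x\in\omega$, so these functions are continuous. By Lemma 5, $W_\lambda\to W_0$ uniformly as $\lambda\to0$, and

$$W_\lambda(y)=-\pi b^2k_b\ln\operatorname{dist}(y,\partial\omega)+O(1)\quad\text{uniformly in }\lambda\in[0,1]. \tag{6.5}$$

Thus $W^{\rm micro}$ attains its minimum. By (6.4), for $z\in\omega_\varepsilon\cap\Omega'$,

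$$\pi b^2L+\pi R(z)=T+W_\lambda(\hat z)+\pi S_\varepsilon(z,z). \tag{6.6}$$

Let $\varrho(y)=\operatorname{dist}(y,\omega_\varepsilon^c)$. For $y\in\Omega'$ and $|x-y|\le c_0\ell$, Lemmas 5 and 6 give

$$G(x,y)\ge\kappa|\ln\delta|+|\ln\lambda|+b^2\ln\frac\ell{|x-y|}+b^2k_b\ln\frac\ell{|x-y|+\varrho(y)}-C. \tag{6.7}$$

Put
$$\Xi_t(\mathbf z)=\sum_i\ln^+\frac\ell{t+\varrho(z_i)}+\sum_{i\ne j}\ln^+\frac\ell{t+|z_i-z_j|}.$$
For bounded $d$, (6.5)–(6.7) and $G\ge0$ yield

$$\mathcal H(\mathbf z)\ge d(T-hM)+hM\sum_i(1-\phi(z_i))+c\,\Xi_0(\mathbf z)-C. \tag{6.8}$$

We call $\mathbf z$ *well separated* if $\Xi_0(\mathbf z)=O(\ln L)$. Equivalently, for some $C$ the discs $B(z_i,\ell L^{-C})$ are disjoint and contained in $\omega_\varepsilon$.

### 6.4. Mesoscopic renormalized energy

Assume (H3) and $\tau_\varepsilon:=\delta\sqrt{H^0}\to\tau\in[0,\infty)$. By (5.3), in a fixed neighborhood of $P_k$,

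$$\xi(z)-\xi(P_{k,\lambda})\ge c|z-P_{k,\lambda}|^2-C\delta^2. \tag{6.9}$$

Write $\widetilde W_\lambda=W_\lambda-\min W^{\rm micro}$. For $D$ distinct points of $\omega_\varepsilon$ in that neighborhood, set

$$\mathcal K_k(\mathbf z)=\pi\sum_{i\ne j}\Big[\Gamma_\lambda\Big(\frac{z_i}\delta,\frac{z_j}\delta\Big)-\kappa\ln\tau_\varepsilon\Big]+\sum_i\Big[2\pi H^0\big(\xi(z_i)-\xi(P_{k,\lambda})\big)+\widetilde W_\lambda(\hat z_i)\Big].$$

Suppose $\tau>0$, and let $y_k$ be as in Theorem 4. By (5.3) and (E3), the functions $\delta^{-2}[\xi(\delta(y_k+\cdot))-\xi(P_{k,\lambda})]$ are bounded in $W^{1,p}_{\rm loc}$. After extraction they converge locally uniformly to a function $V_k$ with $|V_k-\frac12Q_k|\le C(1+|x|)$.

If $\lambda$ is fixed, define, on distinct points of $\mathbb Z^2+\lambda\omega$ with $x_i\in\mathbb Z^2+\lambda\hat x_i$,
$$W^{\rm lat}_{k,D}(\mathbf x)=\pi\sum_{i\ne j}[\Gamma_\lambda(x_i,x_j)-\kappa\ln\tau]+\sum_i\big[2\pi\tau^2V_k(x_i)+\widetilde W_\lambda(\hat x_i)\big].$$

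If $\lambda\to0$, define, on distinct points of $\mathbb Z^2$,
$$W^{\rm lat}_{k,D}(\mathbf x)=-\pi\sum_{i\ne j}\ln(\tau|x_i-x_j|)+2\pi\tau^2\sum_iV_k(x_i).$$
In this second case the equation passes to the limit as $\Delta V_k=1+\bar\xi_0(P_k)=\frac12\Delta Q_k$. So $V_k-\frac12Q_k$ is affine, by Liouville's theorem.

**Lemma 7.** *Fix $k$ and $D$. Then $\inf\mathcal K_k$ converges to $\min W^{\rm meso}_{k,D}$ if $\tau=0$, and to $\min W^{\rm lat}_{k,D}$ if $\tau>0$. Configurations with $\mathcal K_k\le\inf\mathcal K_k+o(1)$ satisfy, after extraction, the mesoscopic and microscopic conclusions of Theorem 2 or 4. Every choice of minimizers of the limit energies arises from such configurations.*

*Proof.* Let $\tau=0$ and $x_i=\sqrt{H^0}(z_i-P_{k,\lambda})$. Lemma 4 and (6.9) give
$$\mathcal K_k\ge-\pi\kappa\sum_{i\ne j}\ln(\tau_\varepsilon+|x_i-x_j|)+c\sum_i|x_i|^2+\sum_iW_\lambda(\hat z_i)-C.$$
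So if $\mathcal K_k\le C$, the $x_i$ are bounded and stay apart. By (6.5), the $\hat z_i$ stay in a compact subset of $\omega$. For configurations with these three properties, (6.1) and (5.3) give
$$\mathcal K_k=W^{\rm meso}_{k,D}(\mathbf x)+\sum_i\widetilde W_{\lambda_*}(\hat z_i)+o(1).$$
The rescaled lattice has mesh $\tau_\varepsilon\to0$, so any $\mathbf x$ can be approximated with any prescribed $\hat z_i$. The assertions follow, and the constant $\eta(\omega,b)$ comes from (6.5).

Let $\tau>0$ and $x_i=z_i/\delta-y_k$. In the same way, $\mathcal K_k\le C$ bounds the $x_i$, keeps the $\hat z_i$ in a compact subset of $\omega$, and gives $\Gamma_\lambda(x_i,x_j)\le C$. By Lemma 5 the $x_i$ stay apart if $\lambda$ is fixed, and they lie in distinct impurities if $\lambda\to0$.

For fixed $\lambda$ we then have $\mathcal K_k=W^{\rm lat}_{k,D}(\mathbf x)+o(1)$. For $\lambda\to0$, Lemma 4 and (E3) give $\Gamma_\lambda(x,y)\to-\ln|x-y|$ locally uniformly off the diagonal. Hence $\mathcal K_k=W^{\rm lat}_{k,D}(\mathbf x-\lambda\hat{\mathbf z})+\sum_i\widetilde W_0(\hat z_i)+o(1)$. The assertions follow. ∎

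## 7. Sharp upper bound

Call $f\in W_0^{1,p}(\Omega)$ *admissible* if $\|f\|_\infty+[\nabla f]_r\le L^4$.

Let $d$ be bounded and let $z_1,\dots,z_d\in\Omega'$, not necessarily distinct. Write $B_i=B(z_i,r)$, and let $\theta_i$ be the uniform probability measure on $\partial B_i$. Let $f_{\mathbf z}\in H_0^1$ solve $\mathscr Lf_{\mathbf z}=2\pi\sum_i\theta_i$. Then

$$\mathcal Q(f_{\mathbf z})=2\pi\sum_i\int f_{\mathbf z}\,d\theta_i,\qquad f_{\mathbf z}(y)=\sum_j\int G(x,y)\,d\theta_j(x). \tag{7.1}$$

**Lemma 8.** *The function $f=f_{\mathbf z}$ is admissible, $\|f\|_{H^1}\le C\sqrt L$, and $\operatorname{osc}_{B_i}f\le C$. If $\mathbf z$ is well separated, then $\|f\|_{H^1(B_i)}+\operatorname{osc}_{B_i}f=\mathcal N$ and*

$$\tfrac12\mathcal Q(f)+db^2\Big(\pi\ln\frac{br}\varepsilon+\gamma\Big)+2\pi h\sum_i\xi(z_i)=\mathcal H(\mathbf z)+\mathcal N. \tag{7.2}$$

*Proof.* We have $2\pi\theta_i=\operatorname{div}E_i$ with $E_i=1_{B_i^c}(x-z_i)/|x-z_i|^2$. On $\Omega$, $\|E_i\|_p\le Cr^{-s}$ and $[E_i]_r\le C\sqrt L$. By (E1) and (E2),
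$$\|f\|_{C^{0,s}}\le Cr^{-s},\qquad\|f\|_{H^1}+[\nabla f]_r\le C\sqrt L.$$
So $f$ has bounded oscillation on every disc of radius $r$. By the same divergence formula, its mean on any circle of radius $r$ is at most $C\sqrt L\|\nabla f\|_2$. Hence $\|f\|_\infty\le CL$.

Let $\mathbf z$ be well separated and put $\rho=\ell q^{1/4}$. The discs $B(z_i,\rho)$ are disjoint and lie in $\omega_\varepsilon$. In each, $g=f+b^2\ln\max(|x-z_i|,r)$ satisfies $\Delta g=b^2f$ and $|g|\le CL$. Hence $|\nabla f|\le CL/\rho$ in $B_i$. Since $r/\rho=q^{1/4}$, this gives the estimates on $B_i$, and then $\frac12\mathcal Q(f)=\pi\sum_if(z_i)+\mathcal N$.

The function $G(\cdot,z_i)+b^2\ln|\cdot-z_i|$ in $B_i$, and the function $G(\cdot,z_i)$ in $B_j$ for $j\ne i$, have Laplacians bounded in $L^2$. So their means on the boundary circles differ from their central values by $O(r)$. By (7.1),
$$f(z_i)=-b^2\ln r+R(z_i)+\sum_{j\ne i}G(z_j,z_i)+O(r).$$
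This proves (7.2). ∎

**Proposition 9.** *If $\mathbf z$ is well separated, there is $(v,A)$ with $\mathcal F(v,A)=h^2J+\mathcal H(\mathbf z)+o(1)$. It satisfies $|v|=1$ outside the $B_i$, has degree one on each $\partial B_i$, and $|\nabla|v||\le C/\varepsilon$.*

*Proof.* Let $f=f_{\mathbf z}$, and let $A'$ be the Coulomb potential with $\operatorname{curl}A'=f$. Let $\vartheta_i$ be the polar angle at $z_i$. The field
$$A'-\sigma\nabla^\perp f+\sum_i1_{B_i}\nabla\vartheta_i$$
has curl $2\pi\sum_i\delta_{z_i}$. So it equals $\nabla\Theta$, with $e^{i\Theta}$ single valued.

Let $w_0$ be the minimizer in (C1) for $t=\varepsilon/(br)$. Set $w=e^{i\Theta}$ outside the discs, and $w=e^{i(\Theta-\vartheta_i)}w_i$ in $B_i$, where $w_i=w_0((\cdot-z_i)/r)$.

Outside the discs, $|w|=1$ and $j=-\sigma\nabla^\perp f$. In $B_i$ we have $\alpha=b^2+\mathcal N$ and $|\nabla w-iA'w|=|\nabla w_i-i\sigma\nabla^\perp f\,w_i|$. By (5.6), Lemma 8 and (C1),
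$$F(\Omega)=\tfrac12\mathcal Q(f)+db^2\big(\pi\ln(br/\varepsilon)+\gamma\big)+o(1).$$
Since $\|\nabla\xi\|_{L^2(B_i)}+\operatorname{osc}_{B_i}\xi\le Cr^s$, we also have
$$\langle\mu,\xi\rangle=\mathcal Q(f,\xi)+\mathcal N=2\pi\sum_i\xi(z_i)+\mathcal N.$$
Proposition 3 and (7.2) conclude. ∎

*Proof of Theorem 5(1).* If $\mathcal H(\mathbf z)\ge0$, use Proposition 3. Otherwise $\mathbf z$ is well separated, by (6.8) and (H2), and Proposition 9 applies. ∎

## 8. Tool box

In Sections 8 and 9, $(Uv,A)$ is a quasi-minimizer. Thus $\mathcal F(v,A)\le h^2J+o(1)$ and $F(\Omega)\le CL^2$. We fix $N=10/s\ge50$.

### 8.1. Vortex discs and a dual inequality

We recall two results from [SS2]; the first rests on the ball construction of [Je, Sa]. Let $F_t$ be the homogeneous energy with parameter $t$ and zero applied field on an open set $O$. Let $O_t=\{x\in O:\operatorname{dist}(x,\partial O)>t\}$.

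- **(B1)** [SS2, Theorem 4.1] Suppose $t$ is small, $F_t\le t^{-1/2}$ and $Ct^{1/4}<\rho<1$. Then $\{|w|\le1/2\}\cap O_t$ is covered by finitely many disjoint closed discs of total radius $\rho$, on which $F_t\ge\pi m(\ln\frac\rho{mt}-C)$. Here $m=\sum|d_i|\le CF_t/|\ln t|$, where $d_i$ is the degree of the $i$-th disc if it lies in $O_t$, and $0$ otherwise. The constants do not depend on $O$.
- **(B2)** [SS2, Theorem 6.1] For any such covering, with centers $x_i$ and total radius $\rho\in(t,1)$, let $\nu=\sum d_i\delta_{x_i}$. Then $|\langle\mu-2\pi\nu,f\rangle|\le C\rho(1+F_t)\|\nabla f\|_\infty$ for Lipschitz $f$ vanishing on $\partial O$. Also $\|\mu\|_1\le C(1+F_t)$.

**Proposition 10.** *There are a union of discs $\mathcal B$ and a measure $\nu=\sum d_i\delta_{x_i}$, with $d_i\in\mathbb Z\setminus\{0\}$ and $m=\sum|d_i|\le L^2$, with the following properties. Put*
$$T_0=\pi b^2\ln\frac r\varepsilon,\qquad\mathcal I(f)=2\pi\int f\,d\nu-\tfrac12\mathcal Q(f).$$
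*Then, uniformly over admissible $f$ and measurable $V$,*

$$|\langle\mu-2\pi\nu,f\rangle|\le CL^{-4}, \tag{8.1}$$

$$F(\Omega\setminus V)\ge\mathcal I(f)+\operatorname{Pot}(\Omega\setminus V)-CL\|f\|_{H^1(V)}-o(1), \tag{8.2}$$

$$m(T_0-C\ln L)+\mathcal I(f)\le hM\int\phi\,d\nu+C. \tag{8.3}$$

*Proof.* On every set, $F\ge b^2F_{\varepsilon/b}$. Apply (B1) to $(w(r\cdot),rA'(r\cdot))$ on $\Omega/r$, with $t=q^{1/2}/b$ and $\rho=L^{-N}$. This is allowed by (H1), because the dilation does not increase the energy. Scaling back gives $\nu$ with $m\le L^2$, and discs $\mathcal B$ of total radius $\rho'=rL^{-N}$ with
$$F(\mathcal B)\ge m(T_0-C\ln L)-1.$$
If $(w,A')$ is not smooth, we apply (B1) and (B2) to a sufficiently close smooth approximation of modulus at most $1$.

Let $f$ be admissible. By (2.1), its $C^{0,s}$ seminorm is at most $CL^4r^{-s}$. Mollify $f$ at scale $\rho'$. Then compose with $x\mapsto\operatorname{sgn}(x)(|x|-CL^{-6})^+$ to restore the boundary condition. The result $\tilde f$ satisfies $\|f-\tilde f\|_\infty+\rho'\|\nabla\tilde f\|_\infty\le CL^{-6}$. Now (B2) in $\Omega$, with $t=\varepsilon/b$, gives (8.1).

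We have $|\nabla w-iA'w|\ge|j|$ and, pointwise,
$$\tfrac12\alpha|j|^2+\tfrac12|\operatorname{curl}A'|^2\ge-j\cdot\nabla^\perp f+f\operatorname{curl}A'-\tfrac12\big(\alpha^{-1}|\nabla f|^2+f^2\big).$$
Integrate over $\Omega\setminus V$. Then (8.1), (5.6) and $F(\Omega)\le CL^2$ give (8.2).

Finally, $\|f\|_{H^1(\mathcal B)}\le CL^{-6}$ by (2.1). Since $\xi$ is admissible, $h\langle\mu,\xi\rangle=-hM\int\phi\,d\nu+o(1)$. So (8.3) follows from Proposition 3 and (8.2) with $V=\mathcal B$. ∎

### 8.2. Test functions from growing discs

The next lemma is a dual form of the ball construction. A related vector field is built in [ST]. Put $\varpi_\rho=(\rho+\operatorname{dist}(\cdot,\operatorname{supp}\nu))^{-1}$.

**Lemma 11.** *Let $m\ge1$ and $0<m\rho<\rho'$. Then $\operatorname{supp}\nu$ is covered by at most $m$ disjoint closed discs $B$, of total radius at most $\rho'$. Each supports a Lipschitz function $g_B$ with $|g_B|\le\ln(\rho'/\rho)$, $|\nabla g_B|\le3\varpi_\rho$ and*
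$$2\pi\int g_B\,d\nu-\frac12\int|\nabla g_B|^2\ge\pi|\nu(B)|\ln\frac{\rho'}{m\rho}.$$

*Proof.* Start from the discs $\overline B(x_i,\rho)$ and merge them until they are disjoint. Then dilate all discs at the same exponential rate, merging them when they touch [SS2, Theorem 4.2]. Merging preserves the sum of the radii. Stop when the total dilation factor is $\rho'/(m\rho)$.

The process sweeps out finitely many disjoint annuli $\{t_1<|x-x_0|<t_2\}$. Each has $t_1\ge\rho$, contains no point of $\operatorname{supp}\nu$, and surrounds at least one. Let $n\in\mathbb Z$ be the charge it surrounds, and associate with it the function
$$\operatorname{sgn}(n)\min\{\ln(t_2/t_1),\ln^+(t_2/|x-x_0|)\}.$$
Let $g_B$ be the sum of these functions over the annuli in the final disc $B$. Their gradients have disjoint supports, and the pointwise bounds follow.

An annulus with $n\ne0$ contributes $\pi(2|n|-1)\ln(t_2/t_1)\ge\pi|n|\ln(t_2/t_1)$ to the left side. At each time, the charges of the discs inside $B$ add up to $\nu(B)$. Summing gives the inequality. ∎

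## 9. Study of the vorticity defects

### 9.1. Bound on the vorticity

As in [SS1], the bound comes from a repulsion of order $m^2\ln L$. To use it, we must first recover the full cost $T$ of each vortex up to $O(\ln L)$.

**Proposition 12.** *For small $\varepsilon$ we have $m\le C$, all $d_i>0$, and all $x_i\in\Omega'$.*

*Proof.* Assume $m\ge1$. Set
$$(\rho_0,\rho_1,\rho_2,\rho_3)=(r,\ell,\delta,1),\qquad(\beta_1,\beta_2,\beta_3)=(b^2,1,\kappa),\qquad T_n=\pi\beta_n\ln\frac{\rho_n}{\rho_{n-1}}.$$
Then $T=T_0+T_1+T_2+T_3$. For $\rho\ge r$, the integral of $\varpi_\rho^2$ over a fixed bounded set is at most $CmL\le CL^3$.

**Step 1. One test function for each range of scales.** For $n=1,2,3$ we construct $f_n\in W_0^{1,p}(\Omega)$ and an atomic measure $\nu_n$, of total variation $m_n\le m$, such that

$$\mathcal I(f_n)\ge m_n(T_n-C\ln L)-o(1), \tag{9.1}$$

$$\|f_n\|_\infty+[\nabla f_n]_{\rho_{n-1}}\le CL^{3/2},\qquad|\operatorname{supp}f_n|\le C\rho_n^2L^{-2N}, \tag{9.2}$$

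$$\Big|\int\phi\,d(\nu-\nu_n)\Big|+\Big|\int\Psi\,d(\nu-\nu_n)\Big|\le CL^{-7}. \tag{9.3}$$

If $\rho_n/\rho_{n-1}\le L^{3N}$, take $f_n=0$ and $\nu_n=\nu$.

Otherwise apply Lemma 11 with $\rho=\rho_{n-1}L^N$ and $\rho'=\rho_nL^{-N}$. For $n=3$, do so in the coordinates $\Sigma^{-1/2}x$. Keep the discs at distance at least $2L^{-N}$ from $\Omega^c$. Let $g$ be the sum of their functions $g_B$, and let $\nu_n$ put the mass $\nu(B)$ at the center of each. The functions $\phi$ and $\Psi$ vanish outside $\Omega$ and have $C^{0,s}$ norms at most $CL$. Since $m\le L^2$ and $Ns=10$, (9.3) follows.

For $n=1$, take $f_1=b^2g$. Then (9.1) follows from $\sigma\le b^{-2}$.

For $n=2$, take $f_2=g$. Each disc meets at most four impurities, so $\int(\sigma-1)|\nabla g|^2\le Cm\ell^2/\rho^2=o(1)$, and (9.1) follows. In both cases (9.2) follows from $|\nabla g|\le3\varpi_\rho$.

For $n=3$, the change of coordinates gives
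$$2\pi\kappa\int g\,d\nu-\frac{\kappa^2}2\int\Sigma\nabla g\cdot\nabla g\ge m_3(T_3-C\ln L).$$
Let $\bar g$ be the mollification of $g$ at scale $\delta L^{N/2}$. Mollification does not increase $\int\Sigma\nabla g\cdot\nabla g$, and
$$|\bar g-g|\le CL^{-N/2},\qquad|\nabla\bar g|\le C\varpi_\rho,\qquad\delta|\nabla^2\bar g|\le CL^{-N/2}\varpi_\rho.$$
Here $\delta<L^{-3N}$, so the coefficient is periodic on $\operatorname{supp}\bar g$. Take $f_3=\kappa\bar g^\sharp$, with $\zeta=1$. Test (5.2) against $\bar g^\sharp$, and integrate by parts in the term $\int\Sigma\nabla\bar g\cdot\nabla(\bar g^\sharp-\bar g)$. This gives
$$\int\sigma|\nabla\bar g^\sharp|^2=\int\Sigma\nabla\bar g\cdot\nabla\bar g+O\big(\delta\|\nabla^2\bar g\|_2(\|\nabla\bar g\|_2+\|\nabla\bar g^\sharp\|_2)\big).$$
We have $|\nabla\bar g^\sharp|\le C(1+|\nabla\chi|(\cdot/\delta))\varpi_\rho$, and $\varpi_\rho$ is comparable to a constant on each cell. With (5.1), this proves (9.2) and shows that the error above is $O(L^{3-N/2})$. Finally $m\|\bar g^\sharp-g\|_\infty=o(1)$, which gives (9.1).

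**Step 2. Summation.** Let $f_4=t\,m\ln L\,\Psi$, with $t\in[0,1]$. The sum $f_1+\dots+f_4$ is admissible. For $n<n'\le3$, (2.1) and (9.2) give
$$|\mathcal Q(f_n,f_{n'})|\le C\|f_n\|_{H^1}\|f_{n'}\|_{H^1(\operatorname{supp}f_n)}\le CL^{3-Ns}=o(1).$$
Since $\|f_4\|_{W^{1,\infty}}\le L^4$, we also have $\mathcal Q(f_n,f_4)=o(1)$.

Put $\nu_0=\nu$, $m_0=m$ and $\Phi=\max(0,\int\phi\,d\nu)\le m$. Then (8.3), (9.1) and (H2) give

$$\sum_{n=0}^3T_n(m_n-\Phi)+\mathcal I(f_4)\le Cm\ln L. \tag{9.4}$$

By (9.3), each term of the sum is at least $-o(1)$.

**Step 3. Conclusion.** First take $t=0$. By (H1), $T_0/\ln L\to\infty$. Hence

$$m-\Phi=o(m). \tag{9.5}$$

Choose $n\in\{0,1,2,3\}$ with $T_n\ge T/4\ge cL$. By (9.3)–(9.5),
$$m_n-\int\phi\,d\nu_n\le CmL^{-1}\ln L.$$
Lemma 2 gives $1-\Psi\le L^{1/2}(1-\phi)$, and clearly $1+\Psi\le L^{1/2}(1+\phi)$. Apply the first inequality at the positive atoms of $\nu_n$ and the second at the negative ones. We obtain
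$$m_n-\int\Psi\,d\nu_n\le L^{1/2}\Big(m_n-\int\phi\,d\nu_n\Big)=o(m).$$
With (9.3) and (9.5), this yields $\int\Psi\,d\nu\ge m/2$. Therefore
$$\mathcal I(f_4)\ge(\pi t-Ct^2)\,m^2\ln L.$$
For a small fixed $t>0$, (9.4) now gives $m\le C$. Then (9.5) reads $\sum_i(|d_i|-d_i\phi(x_i))=o(1)$. So $d_i>0$ and $\phi(x_i)\to1$. ∎

### 9.2. Quantization, pinning and the sharp lower bound

*Proof of Theorem 5(2).* Write $\nu=\sum_{i=1}^d\delta_{z_i}$, repeating points according to their degree. Let $f=f_{\mathbf z}$, with $f=0$ if $d=0$.

**Step 1. The configuration is well separated.** By (7.1), Lemma 8, (6.7) and $G\ge0$,
$$\mathcal I(f)=\pi\sum_if(z_i)+O(1)\ge d(T-T_0)+c\,\Xi_r(\mathbf z)-C.$$
Then (8.3) and (H2) give $\Xi_r(\mathbf z)\le C\ln L$. Since $r/\ell=\mathcal N$, it follows that $\Xi_0(\mathbf z)\le C\ln L$. In particular the $z_i$ are distinct and lie in $\omega_\varepsilon$.

**Step 2. The energy.** Lemma 8 and (8.2), with $V=\bigcup_iB_i$, give
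$$F(\Omega\setminus V)\ge\tfrac12\mathcal Q(f)+\operatorname{Pot}(\Omega\setminus V)-o(1).$$
In the Coulomb gauge $\|A'\|_4\le CL$, so $\|A'\|_{L^2(B(z_i,3r))}=\mathcal N$. Put $\hat w=w(z_i+r\,\cdot)$, and apply (8.1) to rescaled Lipschitz test functions. We get

$$\operatorname{curl}(i\hat w,\nabla\hat w)\to2\pi\delta_0 \tag{9.6}$$

in the norm dual to compactly supported Lipschitz functions on $B(0,3)$. As $\alpha\ge b^2$, (C2) gives
$$F(B_i)\ge b^2\big(\pi\ln(br/\varepsilon)+\gamma\big)-o(1).$$
With Proposition 3, (8.1) and (7.2), we conclude that
$$\mathcal F(v,A)\ge h^2J+\mathcal H(\mathbf z)+\operatorname{Pot}(\Omega\setminus V)-o(1).$$
Comparison with Theorem 5(1) proves the energy identity and shows that $\operatorname{Pot}(\Omega\setminus V)=o(1)$.

**Step 3. The defects.** We have $|\nabla|w||\le C/\varepsilon$. So, for fixed $t>0$, a point where $|w|\le1-t$ forces potential energy at least $c(t)>0$ within distance $\varepsilon$. Hence $|w|\to1$ uniformly outside the discs $B(z_i,3r/2)$, and $|u|=U|w|\ge b/2$ there.

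Test (9.6) with a radial cutoff equal to $1$ on $B(0,2)$. Since $\|1-|\hat w|^2\|_2\|\nabla\hat w\|_2=\mathcal N$, the pairing equals $2\pi\deg(\hat w,\partial B(0,2))+o(1)$. So this degree is $1$. ∎

## 10. Critical fields and location of the defects

*Proof of Theorem 1.* Take $\mathbf z$ from Theorem 5(2), which gives the first assertion. By Proposition 3, $\mathcal H(\mathbf z)\le o(1)$. If $d\ge1$, (6.8) gives $h\ge T/M-C$. With (H2), it also gives the second assertion.

Let $z$ be the center of a cell whose closure contains a minimum point of $\xi$. By Proposition 1(3), $h(\xi(z)-\min\xi)=O(\delta^2L)=O(1)$. So $\mathcal H(z)=T-hM+O(1)$, by (6.5) and (6.6). If $d=0$, Theorem 5 gives $\mathcal H(z)\ge-o(1)$, and hence $h\le T/M+O(1)$. ∎

*Proof of Theorem 2 and of the corresponding part of Theorem 4.* Consider any configuration with $D_k$ points tending to $P_k$, for each $k$, and let $\mathbf z^k$ be these points. Use (6.6), Lemma 6, and (6.1) for pairs with different limits. Since $|\ln\delta|=\frac12\ln H^0-\ln\tau_\varepsilon$, Lemma 7 gives

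$$\begin{aligned}\mathcal H(\mathbf z)={}&|\mathbf D|M(H^0-h)+e(\mathbf D)+\sum_k\big[\mathcal K_k(\mathbf z^k)-\inf\mathcal K_k\big]\\&+(h-H^0)M\sum_i(1-\phi(z_i))+o(1).\end{aligned} \tag{10.1}$$

Fix $\mathbf D'$ and choose configurations that minimize each $\mathcal K_k$ up to $o(1)$. For these,
$$H^0M\sum_i(1-\phi(z_i))=\sum_kD_k'\Delta_k+O(1).$$
By (H2), $h-H^0\le C\ln L$. If $\sum_k D_k'\Delta_k\le\sqrt L$, the second line of (10.1) is at most $o(1)$, and Theorem 5(1) gives
$$\inf\mathcal E-\mathcal E^0\le|\mathbf D'|M(H^0-h)+e(\mathbf D')+o(1). \tag{10.2}$$
If $\sum_k D_k'\Delta_k>\sqrt L$, the right side of (10.2) tends to $+\infty$, and (10.2) follows from Proposition 3.

Now let $\mathbf z$ come from a sequence of quasi-minimizers. If $d=0$, the equality in (1.2) is Theorem 5(2). If $d\ge1$, Theorem 1 and Proposition 1 show that the $z_i$ accumulate only at the $P_k$. They also give $|h-H^0|=O(\ln L)$ and $1-\phi(z_i)=O(L^{-1}\ln L)$. So the second line of (10.1) is $o(1)$.

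Compare Theorem 5(2) with (10.2) for $\mathbf D'=\mathbf D$. This proves (1.2) and shows that $\mathcal K_k(\mathbf z^k)\le\inf\mathcal K_k+o(1)$. Lemma 7 then gives the mesoscopic and microscopic locations.

If all $\Delta_k\to0$, then $\mathbf D$ minimizes $\sum_k D_k^2$ at fixed sum, because $\ln H^0\to\infty$. By (1.2) it minimizes $\mathcal W$ among these minimizers. For the optimality statement, apply Proposition 9 to the configurations supplied by Lemma 7, which are well separated. ∎

*Proof of Theorem 3 and of the rest of Theorem 4.* By (1.2), for each fixed $n'\ge0$,

$$(n'-d)M(h-H^0)\le\bar e(n')-\bar e(d)+o(1). \tag{10.3}$$

If $d<n$, apply (10.3) for each $n'\in[n,n+N_0)$. This gives $h\le H_n+o(1)$.

If $n\le d<n+N_0$, apply it for each $n'<n$. This gives $h\ge H_n-o(1)$.

It remains to treat $d\ge n+N_0$. Arrange the numbers $\Delta_k+\pi\kappa j\ln H^0$, for $1\le k\le N_0$ and integers $j\ge0$, as $t_1\le t_2\le\cdots$. For bounded $n'$,
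$$\bar e(n')=t_1+\dots+t_{n'}+O(1).$$
Taking $n'=n$ in the definition of $H_n$ gives $M(H_n-H^0)\le t_n+O(1)$. Taking $n'=d-1$ in (10.3) gives $M(h-H^0)\ge t_d-O(1)$. Two of the numbers $t_n,\dots,t_{n+N_0}$ come from the same $k$, so $t_d\ge t_n+\pi\kappa\ln H^0$. Hence $h\ge H_n$ for small $\varepsilon$. ∎
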